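\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bg}{\boldsymbol\gamma}

\title[Joint universality with many shifts]{Joint universality of the Riemann zeta-function\\ with optimal dependence on the number of shifts}
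\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\'nkowski has shown that $\zeta(s+id_1\tau),\ldots,\zeta(s+id_n\tau)$ are jointly universal whenever the numbers $|d_j|$ are positive and distinct. We prove that the approximating $\tau$ have lower density at least $\exp(-n^{\kappa+o(1)})$, uniformly in the $d_j$. The exponent $\kappa$ depends only on the compact set on which one approximates, and is given by an extremal problem for subharmonic functions. It is optimal for every convex set with interior points, and also for a single point $\sigma+it$, where it equals $\sigma/(1-\sigma)$. The same bound holds for polynomial shifts and, more generally, for shifts from a Hardy field, with no assumption of linear independence. We also obtain a version for finite intervals $[T,2T]$, in which the number of shifts may be a power of $\log T$.
\end{abstract}

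\maketitle

\section{Introduction}

In 1975 Voronin \cite{Voronin} proved that the Riemann zeta-function is universal in the strip $D=\{s\in\C:\frac12<\Real s<1\}$. Let $K\subset D$ be compact with connected complement, and write $\|\cdot\|_K$ for the supremum over $s\in K$. Call $f$ \emph{admissible} if it is continuous and has no zeros on $K$, and is holomorphic in the interior of $K$. In its modern form, Voronin's theorem says that $\|\zeta(s+i\tau)-f(s)\|_K<\varepsilon$ on a set of $\tau$ of positive lower density, for every admissible $f$ and every $\varepsilon>0$.

Nakamura \cite{Nakamura} began the study of the simultaneous inequalities
\begin{equation}\label{eq:approx}
\|\zeta(s+i\gamma_j(\tau))-f_j(s)\|_K<\varepsilon\qquad(1\le j\le n).
\end{equation}
He treated $\gamma_j(\tau)=d_j\tau$ with algebraic $d_j$ that are linearly independent over $\Q$. Pa\'nkowski settled the case of two linear shifts in \cite{Pan09,Pan16}. Recently \cite{Pan26} he proved that \eqref{eq:approx} holds with positive lower density for any number of linear shifts, under the necessary condition
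\[
\sep(\bd):=\min\bigl(\{|d_j|:j\le n\}\cup\{|d_j\pm d_k|:j<k\le n\}\bigr)>0 .
\]
Nonlinear shifts were considered, among others, by Pa\'nkowski \cite{Pan18} and Nakai \cite{Nakai23,Nakai26}. Their results require the $\gamma_j$ to be linearly independent over $\R$. For instance, it is noted in \cite{Nakai23} that the triple $e^\tau$, $e^{2\tau}$, $e^\tau+e^{2\tau}$ is not covered.

Here we ask how small the density can be. Quantitative forms of universality are known for one function \cite{Good,Garunkstis,LLR} and for Dirichlet $L$-functions with a common shift \cite{Nakai25}. The theorem of \cite{Pan26} is qualitative. Even for fixed $n$, it leaves open whether the density stays away from zero as $\bd$ varies.

The obstacle lies in the linear relations among the numbers $d_j\log p$. In \cite{Pan26}, Emsalem's theorem confines the relations between different primes to a finite exceptional set, but the size of this set depends on $\bd$. Moreover, on a finite range of $\tau$ approximate relations are as harmful as exact ones. We therefore assign the primes to the shifts at random, discard those that take part in certain approximate relations, and form a Riesz product from the rest. Its coefficients come from a quantitative denseness lemma for sparse sets of primes. Averaging over the random assignment, with the help of Emsalem's theorem, then saves a factor $n$ in the logarithm of the density.

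The denseness lemma is governed by the following extremal problem. Put
\[
h_K(z)=\max_{s\in K}\Real(-sz),\qquad \omega(x)=\min\Bigl(x,\frac{1+x}2\Bigr),
\]
and let $\mathcal U(K)$ be the class of subharmonic functions $u$ on $\C$ with $u(0)=0$ and $u\le h_K$. Define
\[
\theta(K)=\inf_{u\in\mathcal U(K)}\ \sup_{x\ge0}\,\bigl(u(x)+\omega(x)\bigr),\qquad
\kappa(K)=\frac1{\theta(K)}-1 .
\]
Throughout, $\sigma_1$ and $\sigma_2$ denote the minimum and the maximum of $\Real s$ on $K$. We shall see in Lemma~\ref{lem:kappa} that, with an absolute constant $c$,
\begin{equation}\label{eq:kappa}
\frac{\sigma_2}{1-\sigma_2}\le\kappa(K)\le\exp\Bigl(c\,\frac{1+\diam K}{1-\sigma_2}\Bigr).
\end{equation}
The lower bound is attained when $K$ is a point, and it is approached when $K$ shrinks to a point.

By a \emph{Hardy field} we mean a field of germs at $+\infty$ of real functions that is closed under differentiation and contains $\R(\tau)$. Its elements are eventually monotonic. The basic example consists of the functions built from $\R(\tau)$ by field operations, $\exp$ and $\log$.

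\begin{theorem}\label{thm:main}
Let $K\subset D$ be compact with connected complement, let $\mathcal F\subset C(K)$ be a compact set of admissible functions, and let $\varepsilon,\eta>0$. There is a constant $C=C(K,\mathcal F,\varepsilon,\eta)$ with the following property. Let $n\ge1$ and $f_1,\ldots,f_n\in\mathcal F$. Suppose that $\gamma_1,\ldots,\gamma_n$ lie in a Hardy field and that, as $\tau\to\infty$,
\begin{equation}\label{eq:growth}
\frac{|\gamma_j(\tau)|}{(\log\tau)^{3/2}}\to\infty,\qquad
\frac{|\gamma_j(\tau)\pm\gamma_k(\tau)|}{\log\tau}\to\infty\quad(j\ne k).
\end{equation}
Then
\[
\liminf_{T\to\infty}\frac1T\meas\{\tau\in[T,2T]:\eqref{eq:approx}\text{ holds}\}
\ge\exp\bigl(-Cn^{\kappa(K)+\eta}\bigr).
\]
\end{theorem}

The theorem applies to $\gamma_j(\tau)=d_j\tau$ for all $\bd$ with $\sep(\bd)>0$, with one constant $C$. It contains \cite[Theorem~1.1]{Pan26}, because by Mergelyan's theorem the targets there may be taken to be exponentials of polynomials, and the compact sets may then be replaced by one rectangle. It also applies to any real polynomials such that all $\gamma_j$ and $\gamma_j\pm\gamma_k$, $j\neq k$, are nonconstant, and to the triple of exponentials above. Given the first condition in \eqref{eq:growth}, the second is necessary even for positive lower density (Remark~\ref{rem:necessary}). The first comes from zero-density estimates in short intervals, and we do not claim that it is sharp. Smaller powers of $\log\tau$ are treated in a narrower strip in \cite{Nakai26}.

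Independent shifts would have density at least $e^{-Cn}$, whereas $\kappa(K)>1$. Nevertheless the exponent cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $K\subset D$ be a compact convex set with nonempty interior, or a single point, and let $\eta>0$. There are constants $f>0$ and $\varepsilon>0$ such that, for every sufficiently large $n$ and a suitable real $a=a(n)$,
\[
\limsup_{T\to\infty}\frac1T\meas\Bigl\{\tau\in[T,2T]:\max_{1\le j\le n}\|\zeta(s+ia+ij\tau)-f\|_K<\varepsilon\Bigr\}
\le\exp\bigl(-n^{\kappa(K)-\eta}\bigr).
\]
If $K$ is symmetric about the real axis, one can take $a=0$.
\end{theorem}

For linear shifts we can also say how large $T$ has to be. No Diophantine property of the $d_j$ enters. Put $\beta(K)=(\kappa(K)-1)/(2\sigma_1-1)$.

\begin{theorem}\label{thm:finite}
Let $K,\mathcal F,\varepsilon,\eta$ be as in Theorem~\ref{thm:main}. There is $C=C(K,\mathcal F,\varepsilon,\eta)$ such that, if $n\ge1$, $f_1,\ldots,f_n\in\mathcal F$, $\bd\in\R^n$, $T\ge0$ and
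\[
H\sep(\bd)\ge\max\Bigl(\exp\bigl(Cn^{\beta(K)+\eta}\bigr),\ \bigl(T\sep(\bd)\bigr)^{1/3}\Bigr),
\]
then
\[
\frac1H\meas\Bigl\{\tau\in[T,T+H]:\max_{1\le j\le n}\|\zeta(s+id_j\tau)-f_j(s)\|_K<\varepsilon\Bigr\}
\ge\exp\bigl(-Cn^{\kappa(K)+1+\eta}\bigr).
\]
\end{theorem}

Taking $H=T$ and $d_j=j$ gives joint universality for a growing number of shifts.

\begin{corollary}\label{cor:many}
Let $K,\mathcal F,\varepsilon$ be as above and $0<c<1/\beta(K)$. If $T$ is sufficiently large, then for every choice of $f_j\in\mathcal F$ there is $\tau\in[T,2T]$ such that
\[
\|\zeta(s+ij\tau)-f_j(s)\|_K<\varepsilon\qquad\text{for all }1\le j\le(\log T)^c .
\]
For $K=\{\sigma+it\}$ every $c<1-\sigma$ is allowed.
\end{corollary}

A power of $\log T$ is the correct order. Indeed, take $f_j\in\{1,2\}$ and $\varepsilon=1/3$. Values of $\tau$ that serve different choices of $f_1,\ldots,f_n$ are at least $(nT)^{-O(1)}$ apart, so $2^n\le(nT)^{O(1)}$ and $n\ll\log T$. We have not determined the best exponents in Theorem~\ref{thm:finite} and Corollary~\ref{cor:many}.

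\section{Linear relations and Emsalem's theorem}

The letters $p$ and $q$ always denote primes.

\subsection{Exact relations}

The idea of applying Emsalem's theorem to this problem is due to Pa\'nkowski \cite{Pan26}. The theorem states that if a complex hyperplane in $\C^v$ contains no nonzero rational point, then its points whose coordinates are logarithms of algebraic numbers form a $\Q$-vector space of dimension at most $v(v-1)$; see \cite[Corollary~11.10]{Waldschmidt} and \cite[Theorem~2.1]{Pan26}. We need the bound itself, in the following form.

\begin{lemma}\label{lem:emsalem}
Let $V\subset\R$ be a $\Q$-vector space of finite dimension $v$. Put
\[
\Gamma_p=\sum_{q<p}V\log q,\qquad V_p=\{e\in V:e\log p\in\Gamma_p\}.
\]
Then $\sum_p\dim_\Q V_p\le v(v-1)$.
\end{lemma}

\begin{proof}
Let $W$ be the space of finitely supported families $(e_p)$ in $V$ with $\sum e_p\log p=0$. Filtering $W$ by the largest prime that occurs gives $\dim W=\sum_p\dim V_p$. Choose a basis $b_1,\ldots,b_v$ of $V$ and write $e_p=\sum_ic_{i,p}b_i$. The map $(e_p)\mapsto(\sum_pc_{i,p}\log p)_{i\le v}$ is injective and sends $W$ into the hyperplane $\sum b_iz_i=0$, to which Emsalem's theorem applies.
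\end{proof}

Let $\boldsymbol e_1,\ldots,\boldsymbol e_n$ be the standard basis of $\R^n$. A real vector space is not a finite union of proper subspaces, and so we have the following fact.

\begin{lemma}\label{lem:direction}
If a subspace of $\R^n$ contains none of the vectors $\boldsymbol e_j$ and $\boldsymbol e_j\pm\boldsymbol e_k$, $j\ne k$, then its orthogonal complement contains vectors $\bd$ with $\sep(\bd)$ arbitrarily large.
\end{lemma}

\subsection{Short approximate relations}

We multiply points of $(\C^\times)^k$ coordinatewise, and write $\Sigma[k]$ for the set of products of $k$ not necessarily distinct elements of a finite set $\Sigma$. We use a special case of the zero estimates of Masser \cite{Masser} and Philippon \cite{Philippon} (see also \cite[Chapter~5]{Waldschmidt}).

\begin{theorem}\label{thm:zero}
Suppose that the coordinates of $x/x'$ are multiplicatively independent for all distinct $x,x'\in\Sigma\subset(\C^\times)^k$. If a nonzero polynomial of degree less than $D_0$ in each variable vanishes on $\Sigma[k]$, then $|\Sigma|$ is bounded in terms of $k$ and $D_0$.
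\end{theorem}

The proof of the next lemma follows the determinant method of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{lem:short}
Let $\ell\ge1$ and $\xi>0$. There are $C_0$ and $Q_0$, depending only on $\ell$ and $\xi$, such that for $Q\ge Q_0$ and all real $e_1,\ldots,e_\ell$ with $e_1\ne0$, the solutions of
\[
|e_1\log p_1+\cdots+e_\ell\log p_\ell|\le|e_1|Q^{-C_0}
\]
in distinct primes $p_i\le Q$ involve at most $Q^\xi$ values of $p_1$.
\end{lemma}

\begin{proof}
Suppose not, and take one solution for each value of $p_1$. Apply the Erd\H os--Rado sunflower lemma to the sets $\{(i,p_i):i\le\ell\}$. We obtain $\gg Q^{\xi/\ell}$ solutions on which each coordinate is either constant or injective. Omit the constant coordinates. There remain $k$ coordinates, the first among them.

Each of the resulting points shares a prime with at most $k^2$ others, so we may keep a positive proportion of them with no primes in common. Put $\varrho=Q^{-\xi/(2\ell^2)}$. By the pigeonhole principle, there is a set $\Sigma$ of at least $Q^{\xi/(3\ell)}$ of these points whose coordinatewise logarithms lie in a cube of side $\varrho$. It satisfies the independence hypothesis of Theorem~\ref{thm:zero}. Fix $x_0\in\Sigma[k]$. For $x\in\Sigma[k]$, the vector $\log(x/x_0)$ has length $O(\varrho)$ and lies within $O(Q^{-C_0})$ of a fixed linear hyperplane of $\R^k$.

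Let $M$ be a large integer depending on $\ell$ and $\xi$. Put $D_0=2M^{k-1}$, $E_0=M^k$ and $n_0=D_0^k$, and choose $C_0$ so that $Q^{-C_0}\le\varrho^{M^\ell}$. For any $x_1,\ldots,x_{n_0}\in\Sigma[k]$ consider the integer $\det(x_i^m)$, where $m$ runs over $\{0,\ldots,D_0-1\}^k$. In the matrix with entries $(x_i/x_0)^m=\exp(m\cdot\log(x_i/x_0))$, project the logarithms onto the hyperplane and keep only the Taylor terms of degree less than $E_0$. This changes the entries by $O(\varrho^{E_0})$ and gives a bounded matrix of rank at most $E_0^{k-1}\le n_0/2$. Since $x_0^m\le Q^{k^2D_0}$, we get
\[
\det(x_i^m)\ll\bigl(Q^{k^2D_0}\varrho^{E_0/2}\bigr)^{n_0}.
\]
As $E_0/D_0=M/2$ is large, the determinant is zero for large $Q$. Thus the monomials $x^m$ are linearly dependent on $\Sigma[k]$, contrary to Theorem~\ref{thm:zero}.
\end{proof}

\section{Denseness lemma}\label{sec:dense}

\subsection{The extremal problem}

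\begin{lemma}\label{lem:compact}
Let $u_\nu\le h_K$ be subharmonic on $\C$. Suppose that $u_\nu(z_\nu)\to0$ for some $z_\nu\to0$, and that $\sup_{x\ge0}(u_\nu+\omega)\le c+o(1)$. Then a subsequence converges in $L^1_{\rm loc}$ to a function $u\in\mathcal U(K)$ with $u+\omega\le c$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By \cite[Theorem~4.1.9]{Hor1}, a subsequence converges to a subharmonic $u\le h_K$, and $u(0)\ge\limsup u_\nu(z_\nu)=0$. Along this subsequence $u=\limsup u_\nu$ outside a polar set. A segment with a polar set removed is non-thin at every point of the segment (for these facts see \cite[\S\S3.4, 3.8]{Ransford}). Hence $u+\omega\le c$ at every $x\ge0$.
\end{proof}

\begin{lemma}\label{lem:kappa}
The inequalities \eqref{eq:kappa} hold. For $s_0\in D$ we have $\theta(\{s_0\})=1-\Real s_0$, and $\theta(K)\to1-\Real s_0$ as $K$ shrinks to $s_0$.
\end{lemma}

\begin{proof}
Take $s_2\in K$ with real part $\sigma_2$. The function $-\Real(s_2z)$ shows that $\theta(K)\le1-\sigma_2$. By the maximum principle, $-\Real(s_0z)$ is the only element of $\mathcal U(\{s_0\})$. This gives the value at a point and, by Lemma~\ref{lem:compact}, the limit.

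Now let $u\in\mathcal U(K)$ and $b=\sup_{x\ge0}(u+\omega)\ge0$. Put $w(z)=u(z)+\Real(s_2z)$ and $d=\diam K$. Then $w(z)\le d|z|$, and $w(x)\le b-(1-\sigma_2)\max(x,0)$ on $[-1,1]$. The function
\[
G(re^{it})=\frac r\pi\bigl(\sin t\,\log r+(t-\pi)\cos t\bigr)\qquad(0\le t\le\pi)
\]
is harmonic in the upper half-plane, equals $-\max(x,0)$ on $\R$, and has modulus at most $1$ for $r=1$. The harmonic measure of the semicircle in the upper unit half-disc is $O(|z|)$. Hence $w\le b+(1-\sigma_2)G+O((1+d)|z|)$ in this half-disc, and symmetrically in the lower one. Averaging over $|z|=r<1$ gives
\[
0=w(0)\le b-\frac{2(1-\sigma_2)}{\pi^2}\,r\log\frac1r+O((1+d)r).
\]
For $r=\exp(-c(1+d)/(1-\sigma_2))$ with a large absolute constant $c$, this yields $b\ge r$.
\end{proof}

\subsection{Approximation with sparse sets of primes}

Fix $\alpha>1/\theta(K)=\kappa(K)+1$. Let $N$ be a large integer and put
\[
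L=\log N,\qquad P=N^\alpha,\qquad P_1=N^{(\alpha-2)/(2\sigma_1-1)}.
\]
Since $\alpha>1/(1-\sigma_1)$, we have $\alpha>2$ and $P_1>P$. For a complex measure $\mu$ on $K$ of total variation $\|\mu\|$, write $F_\mu(z)=\int e^{-sz}\,d\mu(s)$.

\begin{lemma}\label{lem:laplace}
There is $\delta\in(0,1/10)$ such that the following holds for large $N$. If $\|\mu\|\le1$ and $\max_{|z|\le\delta L}|F_\mu(z)|\ge N^{-3\delta}$, then for some $Y\ge1$
\begin{equation}\label{eq:large}
|F_\mu(\log Y)|\min\bigl(Y,\sqrt{PY}\bigr)\ge N^{1+10\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$ and $N\to\infty$. The corresponding functions $(\log P)^{-1}\log|F_\mu(z\log P)|$ satisfy the hypotheses of Lemma~\ref{lem:compact} with $c=1/\alpha$. This gives $\theta(K)\le1/\alpha$, a contradiction.
\end{proof}

Fix this $\delta$ and put
\[
y=N^\delta,\qquad P_0=N^{2+10\delta},\qquad w_p=N^{-\delta}\min\bigl(1,\sqrt{P/p}\bigr).
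\]
For large $N$ we have
\begin{equation}\label{eq:energy}
\sum_{p\le P_1}w_p^2\le PN^{-\delta}.
\end{equation}
A \emph{cell} is an interval $I=(e^{(i-1)/L^3},e^{i/L^3}]$, with $i$ an integer, that is contained in $(P_0,P_1]$. Let $Y_I$ be its right endpoint. There are $O(L^4)$ cells, and by the prime number theorem $I$ contains $\asymp Y_IL^{-4}$ primes. A set of primes in $(P_0,P_1]$ is \emph{rich} if it has at least $Y_IN^{-1-3\delta}$ elements in every cell $I$.

Separation arguments of the kind used below go back to Good \cite{Good} (see also \cite[Lemma~3.2]{Pan26}). The use of Markov's inequality is due to Kaczorowski and Kulas \cite{KK}.

\begin{lemma}\label{lem:dense}
Let $\mathcal G$ be a finite set of polynomials and let $N$ be large. Suppose that $g\in\mathcal G$, or that $g(s)=cm^{-s}$ with $|c|\le1$ and $1\le m\le y$. For every rich set $\mathcal A$ there are complex numbers $b_p$ with $|b_p|\le w_p$ and
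\[
\Bigl\|g(s)-\sum_{p\in\mathcal A}b_pp^{-s}\Bigr\|_K\le N^{-2\delta}.
\]
\end{lemma}

\begin{proof}
If not, the Hahn--Banach theorem gives a measure with $\|\mu\|=1$ such that, for $F=F_\mu$,
\begin{equation}\label{eq:dual}
\Bigl|\int g\,d\mu\Bigr|>N^{-2\delta}+\sum_{p\in\mathcal A}w_p|F(\log p)|.
\end{equation}
The integral is either $cF(\log m)$ or a fixed linear combination of derivatives of $F$ at $0$. In both cases Lemma~\ref{lem:laplace} applies, in the second by Cauchy's estimates. Let $Y$ satisfy \eqref{eq:large}. Since $|F(\log Y)|\le Y^{-\sigma_1}$, we have
\[
N^{2+20\delta}\le Y\le P_1N^{-20\delta},\qquad |F(\log Y)|\ge1/P_1.
\]

For $x\ge0$ we have $|F^{(k)}(x)|\le\|s\|_K^k$. So on $[\log Y,1+\log Y]$ the function $F$ differs from its Taylor polynomial of degree $\lfloor L\rfloor$ at $\log Y$ by less than any fixed negative power of $N$. Apply Markov's inequality for the derivative of this polynomial near a point where its modulus is largest. We find a subinterval of length $\gg L^{-2}$ on which $|F|\ge|F(\log Y)|/3$. Its image under $\exp$ contains a cell. Therefore
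\[
\sum_{p\in\mathcal A}w_p|F(\log p)|\gg N^{-1-4\delta}|F(\log Y)|\min\bigl(Y,\sqrt{PY}\bigr)\ge N^{6\delta}.
\]
This contradicts \eqref{eq:dual}, whose left side is bounded.
\end{proof}

\section{Random Riesz products}\label{sec:riesz}

We keep the notation of Section~\ref{sec:dense}. Fix $\sigma_0\in(1/2,\sigma_1)$, a finite set $\mathcal G$ of polynomials, $\varepsilon_1>0$, and a constant $A$ such that $Q:=N^A\ge P_1$. Put
\[
\Delta=\exp(P_1L^2),\qquad S_Q(s)=\sum_{2\le m\le Q}\frac{\Lambda(m)}{m^s\log m}.
\]
Implied constants, and the meaning of ``large $N$'', may depend on the fixed data but never on $n$, $\ba$ or $\bd$. Note that $9^{P_1}/\Delta$ is smaller than any fixed negative power of $N$.

\begin{theorem}\label{thm:poly}
Let $N$ be large, $n\le N$, $g_1,\ldots,g_n\in\mathcal G$ and $\ba,\bd\in\R^n$. Put $t_j=t_j(x)=a_j+d_jx$ and
\[
E=\{x\in[0,1]:\|S_Q(s+it_j)-g_j(s)\|_K\le\varepsilon_1\text{ for all }j\le n\}.
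\]
\begin{enumerate}
\item[(i)] If $\sep(\bd)\ge\Delta^4$, then $\meas E\ge e^{-P}$.
\item[(ii)] There is $\Delta_1(N)\ge\Delta^4$, independent of $\ba$ and $\bd$, such that $\meas E\ge e^{-P/N}$ whenever $\sep(\bd)\ge\Delta_1(N)$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section, in which we assume $\sep(\bd)\ge\Delta^4$. Extracting independent sets at random and forming Riesz products on them is a technique from the theory of Sidon sets; see Pisier \cite{Pisier} and Bourgain \cite{Bourgain}.

\subsection{Choice of the primes}

Let $\mathcal M$ consist of $1$ and the prime powers up to $y$. A \emph{label} is a pair $(j,m)$ with $j\le n$ and $m\in\mathcal M$. Independently for each $p\in(P_0,P_1]$, give $p$ at most one label, each label having probability
\[
\rho=N^{-1-2\delta}.
\]
Thus $p$ is labelled with probability at most $N^{-\delta}$. If $p$ has the label $(j(p),m(p))$, put
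\[
\lambda_p=d_{j(p)}\log\frac p{m(p)}.
\]
The primes labelled $(j,1)$ will produce $g_j$. Those labelled $(j,m)$ with $m>1$ will cancel the $m$th term of $S_Q(s+it_j)$. We discard labelled primes of two kinds.

Call $p$ \emph{blocked for $(j,m)$} if $2d_j\log(p/m)$ is within $2\Delta$ of a sum $\sum c_q\lambda_q$ over labelled primes $q<p$, with integers $|c_q|\le4$. First, we discard the primes that are blocked for their own label.

Next, fix positive integers $r$ and $\ell$ with
\begin{equation}\label{eq:rl}
\delta(2\sigma_0-1)r\ge2,\qquad \delta\ell\ge2rA+2.
\end{equation}
For $J\subset\{1,\ldots,n\}$ with $|J|\le\ell+2r+2$, consider all inequalities $|\sum_qe_q\log q|\le\Delta$ that involve at most $2\ell+2r+2$ primes $q\le Q$, and in which each $e_q$ is a combination of the $d_j$, $j\in J$, with integer coefficients bounded by $L^2$. Let $\mathcal X(J)$ be the set of primes $p$ such that $|e_p|\ge\Delta^2$ in one of these inequalities. This set is not random. There are $L^{O(1)}$ possible tuples of coefficients, so Lemma~\ref{lem:short} gives
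\begin{equation}\label{eq:X}
|\mathcal X(J)|\le N^\delta.
\end{equation}
For $k\le n$ put
\[
J_k=\{j:|d_j-\nu d_k|<\Delta^2\text{ for some integer }\nu\text{ with }|\nu|\le r\}.
\]
Then $k\in J_k$ and $|J_k|\le2r+1$. A nonempty set $\mathcal B$ of at most $\ell+1$ labelled primes is \emph{bad} if
\[
\mathcal B\subset\mathcal X\bigl(J_k\cup\{j(p):p\in\mathcal B\}\bigr)\quad\text{for some }k.
\]
Second, we discard every prime that lies in a bad set.

Let $\mathcal A$ be the set of the remaining labelled primes, and $\mathcal A_{j,m}$ the set of those with label $(j,m)$. Then
\begin{equation}\label{eq:diss}
\Bigl|\sum_{p\in\mathcal A}c_p\lambda_p\Bigr|>\Delta\qquad\text{for integers }|c_p|\le2\text{, not all zero},
\end{equation}
since otherwise the largest $p$ with $c_p\ne0$ would be blocked for its own label.

\begin{lemma}\label{lem:rich}
With probability at least $1/2$, all the sets $\mathcal A_{j,m}$ are rich.
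\end{lemma}

\begin{proof}
By Markov's inequality, with probability $1-o(1)$ the number $M_0$ of labelled primes up to $Y_I$ is at most $Y_IN^{-\delta/2}$ for every cell $I$. Suppose that this holds and that $M_1$ primes of $I$ are blocked for $(j,m)$. The $2^{M_1}$ subset sums of the corresponding numbers $2d_j\log(p/m)$ lie within $2M_1\Delta$ of a set of at most $(8M_1+1)^{M_0}$ points. Two of these sums differ by $2d_j\log(a/b)$ with distinct positive integers $a,b\le P_1^{P_1}\le\Delta$, hence by at least $2\Delta^3>4M_1\Delta$. Therefore $2^{M_1}\le(8M_1+1)^{M_0}$, and $M_1\ll Y_IN^{-\delta/2}L$. So at least half of the primes of $I$ are not blocked for $(j,m)$.

Reveal the labels in increasing order of the primes. Whether $p$ is blocked for $(j,m)$ is known before its label is revealed. Hence the events that the successive unblocked primes of $I$ receive the label $(j,m)$ form an initial segment of a sequence of independent trials, each with probability $\rho$. We apply Chernoff's inequality to the first $\lfloor\frac12\#\{p\in I\}\rfloor$ trials, and sum over the labels and cells. With probability $1-o(1)$, each label then has
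\[
\gg\rho Y_IL^{-4},\quad\text{and so at least}\quad 2Y_IN^{-1-3\delta},
\]
primes in each cell $I$ that are not blocked for it.

To count the bad sets with $b$ elements, choose $k$, then the indices $j(p)$, and then the primes. By \eqref{eq:X}, their expected number is at most $N\cdot N^b\cdot N^{\delta b}(y\rho)^b=N$. Thus, with probability $1-o(1)$, at most $N^{1+\delta}$ primes lie in bad sets. Since $Y_IN^{-1-3\delta}\ge N^{1+7\delta}$, the lemma follows.
\end{proof}

\subsection{Concentration of the Riesz product}

Call a labelling \emph{successful} if all $\mathcal A_{j,m}$ are rich, and fix such a labelling. Choose $b_p$, $p\in\mathcal A_{j,m}$, by Lemma~\ref{lem:dense}, with target $g_j(s)$ if $m=1$ and $-\Lambda(m)/(m^s\log m)$ if $m>1$. Define
\[
R(x)=\prod_{p\in\mathcal A}R_p(x),\qquad
R_p=1+\overline{b_p}\chi_p+b_p\overline{\chi_p},\qquad
\chi_p=\Bigl(\frac p{m(p)}\Bigr)^{-it_{j(p)}},
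\]
and put $R_p=1$ for $p\notin\mathcal A$. Clearly $R\ge0$. We call $\lambda$ the frequency of a term $ce^{-i\lambda x}$. By \eqref{eq:diss} and \eqref{eq:energy},
\begin{equation}\label{eq:mass}
\int_0^1R\,dx=1+o(1),\qquad
\int_0^1R^2\,dx=\prod_{p\in\mathcal A}(1+2|b_p|^2)+o(1)\le e^{P/2}.
\end{equation}

\begin{lemma}\label{lem:conc}
We have $\int_ER\,dx\ge1/2$.
\end{lemma}

\begin{proof}
Fix $k\le n$ and write $Z_m=m^{-it_k}$. For $y<q\le Q$ put
\[
U_q=\begin{cases}Z_q-b_qZ_{m(q)}&\text{if }q\in\mathcal A\text{ and }j(q)=k,\\ Z_q&\text{otherwise,}\end{cases}
\qquad W_k(s)=\sum_{y<q\le Q}U_qq^{-s}.
\]
The proper prime powers exceeding $y$ contribute $o(1)$ to $S_Q$. Hence, uniformly on $K$,
\begin{align}
S_Q(s+it_k)-W_k(s)
&=\sum_{p\in\mathcal A_{k,1}}\frac{b_p}{p^s}
+\sum_{1<m\in\mathcal M}Z_m\Bigl(\frac{\Lambda(m)}{m^s\log m}+\sum_{p\in\mathcal A_{k,m}}\frac{b_p}{p^s}\Bigr)+o(1)\notag\\
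&=g_k(s)+o(1),\label{eq:W}
\end{align}
because $yN^{-2\delta}\to0$.

We claim that if some prime $q$ occurs exactly once among $q_1,\ldots,q_{2r}$, then
\begin{equation}\label{eq:mixed}
\int_0^1R\,U_{q_1}\cdots U_{q_r}\overline{U_{q_{r+1}}\cdots U_{q_{2r}}}\,dx\ll N^{-\delta\ell}.
\end{equation}
By symmetry we may take $q=q_1$. If $q\in\mathcal A$ and $j(q)=k$, then
\[
R_qU_q=Z_{m(q)}\bigl(\overline{b_q}\chi_q^2+(1-|b_q|^2)\chi_q-b_q^2\overline{\chi_q}\bigr),
\]
so $\log q$ has the coefficient $2d_k$ or $\pm d_k$ in the frequency of each term. In the other cases its coefficient is $d_k$, or $d_k\pm d_{j(q)}$ with $j(q)\ne k$. In every case the coefficient has modulus at least $\Delta^4$. No other factor in \eqref{eq:mixed} involves $\log q$.

Expand the product of $R_q$ and the $2r$ factors $U$, $\overline U$ into $O(1)$ terms, and fix one of them. Multiply it by the terms of $\prod_{p\ne q}R_p$, whose frequencies are $\sum c_p\lambda_p$ with $c_p\in\{0,\pm1\}$. The products whose frequency exceeds $\Delta/2$ in modulus contribute $O(3^{P_1}/\Delta)$ to the integral. By \eqref{eq:diss}, at most one product remains. If more than $\ell$ of its $c_p$ are nonzero, it is $O(N^{-\delta\ell})$. So it suffices to rule out an inequality
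\begin{equation}\label{eq:rel}
\Bigl|d_k\log\frac ab+\sum_{p\in\mathcal C}c_p\lambda_p\Bigr|\le\Delta
\end{equation}
of the following kind. The set $\mathcal C\subset\mathcal A$ has at most $\ell+1$ elements, possibly including $q$, and $c_p=\pm1$. Each of $a$ and $b$ is a product of $r$ factors, which are primes in $(y,Q]$ or elements of $\mathcal M$. Finally, when the expression in \eqref{eq:rel} is collected as $\sum e_p\log p$, we have $|e_q|\ge\Delta^4$.

For $p\in\mathcal C$ we have $e_p=c_pd_{j(p)}+\nu_pd_k$, where $\nu_p$ is the exponent of $p$ in $a/b$ and $|\nu_p|\le r$. Let $\mathcal B=\{p\in\mathcal C:|e_p|\ge\Delta^2\}$. If $p\in\mathcal C\setminus\mathcal B$, then $j(p)\in J_k$. Hence all the $e_p$ are combinations, with integer coefficients $O(L)$, of the $d_j$ with $j\in J:=J_k\cup\{j(p):p\in\mathcal B\}$. It follows that $\mathcal B\subset\mathcal X(J)$. Since $\mathcal A$ contains no bad set, $\mathcal B$ is empty. In particular $q\notin\mathcal C$, and so $q$ has a nonzero exponent in $a/b$. Replacing each $c_pd_{j(p)}$ in \eqref{eq:rel} by $-\nu_pd_k$, we obtain
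\[
\Bigl|d_k\log\Bigl(\frac ab\prod_{p\in\mathcal C}\Bigl(\frac{m(p)}p\Bigr)^{\nu_p}\Bigr)\Bigr|\ll\Delta^2L.
\]
The rational number here has height $N^{O(1)}$, and it is not $1$ because $q$ occurs in it. So the left side is at least $\Delta^4N^{-O(1)}$. This contradiction proves \eqref{eq:mixed}.

Now expand $|W_k(s)|^{2r}$ for $\Real s\ge\sigma_0$. For the tuples in which every prime is repeated we use $|U_q|\le2$ and \eqref{eq:mass}, and for the others \eqref{eq:mixed}. By \eqref{eq:rl},
\[
\int_0^1R\,|W_k(s)|^{2r}dx\ll\Bigl(\sum_{q>y}q^{-2\sigma_0}\Bigr)^r+Q^{2r}N^{-\delta\ell}\ll N^{-2}.
\]
Integrating over a neighbourhood of $K$ and using the sub-mean-value inequality, we get the same bound with $\|W_k\|_K$ in place of $|W_k(s)|$. So the integral of $R$ over the set where $\|W_k\|_K>\varepsilon_1/2$ for some $k\le n$ is $O(1/N)$. Together with \eqref{eq:mass} and \eqref{eq:W}, this proves the lemma.
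\end{proof}

Lemma~\ref{lem:conc}, \eqref{eq:mass} and the Cauchy--Schwarz inequality give $\meas E\ge\frac14e^{-P/2}$. This proves Theorem~\ref{thm:poly}(i).

\subsection{Averaging over the labels}

The set $E$ does not depend on the labelling, so we may replace $R$ by its expected value. To bound the mean square of that function, define for $\bt\in\R^n$
\[
\Psi(\bt)=\prod_{P_0<p\le P_1}\Bigl(1+2\rho w_p\sum_{j\le n}\sum_{m\in\mathcal M}\cos\Bigl(t_j\log\frac pm\Bigr)\Bigr).
\]
All the factors are positive. We write $\mathbf M$ for the mean value of an almost periodic function of $\tau$.

\begin{lemma}\label{lem:mean}
For large $N$ and every $\bd^*\in\R^n$ with $\sep(\bd^*)>0$, we have $\mathbf M\bigl(\Psi(\tau\bd^*)^2\bigr)\le e^{P/(2N)}$.
\end{lemma}

\begin{proof}
Partition $\{1,\ldots,n\}$ into sets $B_1,B_2,\ldots$, where $B_i$ indexes a maximal $\Q$-linearly independent subset of the $d_j^*$ not used before. The sizes of these sets do not increase, so $|B_i|\le n/i$. For $t=1,2,4,\ldots$ form the class $J=\bigcup_{t\le i<2t}B_i$. Let $h\le2L$ be the number of nonempty classes. By $1+x\le e^x$ and H\"older's inequality, it suffices to prove for each class that $\mathbf M\exp(\sum_p\phi_p)\le e^{P/(2N)}$, where
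\[
\phi_p(\tau)=4h\rho w_p\sum_{j\in J}\sum_{m\in\mathcal M}\cos\Bigl(\tau d_j^*\log\frac pm\Bigr)\qquad(P_0<p\le P_1).
\]
Here $4h\rho y\le1/N$, and so $|\phi_p|\le1$.

Let $V$ be the $\Q$-span of the $d_j^*$, $j\in J$. Then $\dim V=|B_t|\le n/t$, and a subspace of dimension $v$ contains at most $tv$ of these $d_j^*$. Let $\Gamma_p$ and $V_p$ be as in Lemma~\ref{lem:emsalem}. Regard $\mathbf M$ as the Haar integral on the Bohr compactification of $\R$, and let $\mathbf E_p$ be the conditional expectation given the characters with frequencies in $\Gamma_p$. It fixes these characters and annihilates all others. The frequencies of $\phi_q$ with $q<p$ lie in $\Gamma_p$, and so do the numbers $d_j^*\log m$. Thus
\begin{align*}
|\mathbf E_p\phi_p|&\le\frac{w_p}N\,\#\{j\in J:d_j^*\in V_p\}\le\frac{t\dim V_p}N,\\
\mathbf E_p\phi_p^2&\le\frac{w_p^2}{N^2}\,\#\{(j,k)\in J^2:d_j^*+d_k^*\in V_p\text{ or }d_j^*-d_k^*\in V_p\}.
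\end{align*}
If $V_p=0$, only the pairs with $j=k$ are counted. Otherwise, since $d_k^*\in V_p+\Q d_j^*$, there are at most $nt(\dim V_p+1)\le2nt\dim V_p$ pairs. From $e^\phi\le1+\phi+\phi^2$ we get
\[
\mathbf E_pe^{\phi_p}\le1+\frac{w_p^2}N+\frac{3t\dim V_p}N.
\]
Apply this to the primes in decreasing order. By \eqref{eq:energy} and Lemma~\ref{lem:emsalem},
\[
\log\mathbf M\exp\Bigl(\sum_p\phi_p\Bigr)\le PN^{-1-\delta}+\frac{3t}N\Bigl(\frac nt\Bigr)^2\le PN^{-1-\delta}+3N\le\frac P{2N},
\]
where the last step uses $\alpha>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}{\rm(ii)}]
Put $R=0$ for unsuccessful labellings, and let $\widetilde R(x)$ be the expected value of $R(x)$. Lemmas~\ref{lem:rich} and~\ref{lem:conc} give $\int_E\widetilde R\,dx\ge1/4$. As a trigonometric polynomial in $\bt=\ba+x\bd$, the function $R$ has coefficients bounded in modulus by those of
\[
\prod_{p\text{ labelled}}\Bigl(1+2w_p\cos\Bigl(t_{j(p)}\log\frac p{m(p)}\Bigr)\Bigr),
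\]
and the expected value of this product is $\Psi(\bt)$. Write $\Psi(\bt)^2=\sum_{\bz\in\mathcal Z}c(\bz)e^{i\bz\cdot\bt}$, where $\mathcal Z\subset\R^n$ is finite and $c(\bz)\ge0$. Neither $\mathcal Z$ nor $c_*=\sum c(\bz)$ depends on $\ba$ or $\bd$. With $\mathcal Z_0=\{\bz\in\mathcal Z:|\bz\cdot\bd|\le2c_*\}$, termwise integration gives
\[
\int_0^1\widetilde R^2\,dx\le1+\sum_{\bz\in\mathcal Z_0}c(\bz).
\]

The set $\mathcal Z$ has finitely many subsets. So if the real span of $\mathcal Z_0$ contains some $\boldsymbol e_j$ or $\boldsymbol e_j\pm\boldsymbol e_k$ with $j\ne k$, then $\sep(\bd)$ is bounded in terms of $N$. We choose $\Delta_1(N)$ to exclude this. Lemma~\ref{lem:direction} then gives $\bd^*$ orthogonal to $\mathcal Z_0$ with $\sep(\bd^*)>0$, and by Lemma~\ref{lem:mean}
\[
\sum_{\bz\in\mathcal Z_0}c(\bz)\le\mathbf M\bigl(\Psi(\tau\bd^*)^2\bigr)\le e^{P/(2N)}.
\]
The Cauchy--Schwarz inequality now gives $\meas E\ge\frac1{32}e^{-P/(2N)}\ge e^{-P/N}$.
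\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:finite}}

We pass from $S_Q$ to $\zeta$ by a standard argument. Put
\[
\mathcal Y=\bigl\{t\in\R:\|\zeta(s+it)e^{-S_Q(s+it)}-1\|_K>\varepsilon_1\bigr\}.
\]

\begin{lemma}\label{lem:tail}
Let $A$ be sufficiently large in terms of $K$, $\sigma_0$ and $\alpha$, and let $N$ be large. If $I\subset[-2H^3,2H^3]$ is an interval of length $H\ge\Delta$, then $\meas(I\cap\mathcal Y)\le He^{-2P}$.
\end{lemma}

\begin{proof}
Balasubramanian \cite[Theorem~6]{Balu} (see also \cite[Section~4]{Notes}) proved that for $T^{27/82}\le H\le T$ the number of zeros of $\zeta$ with real part greater than $\sigma\ge1/2$ and ordinate in $(T,T+H)$ is
\[
\ll H^{1-(2\sigma-1)/(3-2\sigma)}(\log T)^{100}.
\]
We combine this with Ingham's density theorem for the ordinates in $[-H,H]$. For some $c>0$, there are thus $O(H^{1-c})$ zeros with real part greater than $\sigma_0$ and ordinate within $H$ of $I$.

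Put $Y=(\log H)^A\ge Q$. By \cite[Lemma~1]{GS}, if $|t|\ge Y+3$ and no such zero has its ordinate within $Y+2$ of $t$, then
\[
\log\zeta(\sigma+it)=S_Y(\sigma+it)+O\bigl(Y^{\sigma_0-\sigma_1}\log^3|t|\bigr)\qquad(\sigma_1\le\sigma\le1).
\]
Hence $\|\log\zeta(s+it)-S_Y(s+it)\|_K=o(1)$ for $t\in I$ outside a set of measure $O(H^{1-c}Y)=O(He^{-3P})$.

The proper prime powers contribute $o(1)$ to $S_Y-S_Q$. Let $k=\lceil P\rceil$. Since $\log H\ge PL^2$, we have $Y^k\le H$. The mean value theorem for Dirichlet polynomials and the sub-mean-value inequality give
\[
\int_I\Bigl\|\sum_{Q<p\le Y}p^{-s-it}\Bigr\|_K^{2k}dt\ll H\,k!\Bigl(\sum_{p>Q}p^{-2\sigma_0}\Bigr)^k\le HN^{-k},
\]
provided $A(2\sigma_0-1)>\alpha+1$. So this norm exceeds any fixed positive number only on a set of measure $O(He^{-3P})$.
\end{proof}

\begin{lemma}\label{lem:hardytail}
Let $A$ and $N$ be as in Lemma~\ref{lem:tail}. If $\gamma$ lies in a Hardy field and $|\gamma(\tau)|/(\log\tau)^{3/2}\to\infty$, then
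\[
\limsup_{T\to\infty}\frac1T\meas\{\tau\in[T,2T]:\gamma(\tau)\in\mathcal Y\}\le e^{-2P}.
\]
\end{lemma}

\begin{proof}
We treat the case $\gamma\to+\infty$, the other being symmetric. The function $\tau\gamma'\gamma^{-1/3}$ has a limit, since its cube lies in the field. By l'H\^opital's rule applied to $\gamma^{2/3}/\log\tau$, the limit is infinite. So the image under $\gamma$ of Lebesgue measure on $[T,2T]$ has a monotonic density, which is uniformly $o(Tt^{-1/3})$ at the point $t$.

Cut $[\gamma(T),\gamma(2T)]$ into consecutive pieces $[t,t+t^{1/3}]$, the last possibly incomplete. The first two and the last two pieces have mass $o(T)$. On each other piece the density is at most its minimum on the adjacent piece, always on the same side, and adjacent lengths have ratio $1+o(1)$. It remains to apply Lemma~\ref{lem:tail} to each piece and sum.
\end{proof}

Now let $K,\mathcal F,\varepsilon,\eta$ be given. Choose $\alpha$ with
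\[
\kappa(K)+1<\alpha<\kappa(K)+1+\eta,\qquad\frac{\alpha-2}{2\sigma_1-1}<\beta(K)+\eta,
\]
and then $A$ as in Lemma~\ref{lem:tail}. By Mergelyan's theorem and compactness, there is a finite set $\mathcal G$ of polynomials such that every $f\in\mathcal F$ is within $\varepsilon/2$ of some $e^g$ with $g\in\mathcal G$. Let $g_j$ correspond to $f_j$. If $\varepsilon_1$ is small enough in terms of $K$, $\mathcal G$ and $\varepsilon$, then
\begin{equation}\label{eq:imply}
\|S_Q(s+it)-g_j(s)\|_K\le2\varepsilon_1,\quad t\notin\mathcal Y
\quad\Longrightarrow\quad\|\zeta(s+it)-f_j(s)\|_K<\varepsilon.
\end{equation}
Finally take $N=N_0n$, where the integer $N_0=N_0(K,\mathcal F,\varepsilon,\eta)$ is so large that all the preceding results apply.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write $\tau=T+Hx$. If $C$ is large, then $\sep(H\bd)\ge\Delta^4$, so Theorem~\ref{thm:poly}(i) applies to the vectors $T\bd$ and $H\bd$. Since $|d_j|\ge\sep(\bd)$, the hypothesis also gives $|d_j|T\le(|d_j|H)^3$. Thus Lemma~\ref{lem:tail} applies to the interval traversed by $d_j\tau$. By \eqref{eq:imply}, the required proportion is at least
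\[
e^{-P}-Ne^{-2P}\ge\exp\bigl(-2(N_0n)^\alpha\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\bg=(\gamma_1,\ldots,\gamma_n)$ and consider the subspace
\[
W=\{\bz\in\R^n:\tau\,\bz\cdot\bg'(\tau)\text{ is bounded as }\tau\to\infty\}.
\]
By \eqref{eq:growth} and Lemma~\ref{lem:direction}, there is $\bd$ orthogonal to $W$ with $\sep(\bd)\ge\Delta_1(N)$. If $\bz\notin W$, then $\bz\cdot\bg'$ is eventually monotonic and $\tau|\bz\cdot\bg'(\tau)|\to\infty$. The first derivative test then gives $\int_T^{2T}e^{i\bz\cdot\bg(\tau)}d\tau=o(T)$. If $\bz\in W$, then $\bz\cdot\bd=0$. In both cases the function $\phi(\bt)=e^{i\bz\cdot\bt}$ satisfies
\begin{equation}\label{eq:invariance}
\frac1T\int_T^{2T}\phi(\bg(\tau))\,d\tau=\frac1T\int_T^{2T}\int_0^1\phi(\bg(\tau)+x\bd)\,dx\,d\tau+o(1).
\end{equation}
By uniform approximation, \eqref{eq:invariance} holds for every continuous function $\phi$ of the numbers $p^{-it_j}$, $p\le Q$, $j\le n$.

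Choose such a function with $0\le\phi\le1$ that equals $1$ when $\max_j\|S_Q(s+it_j)-g_j(s)\|_K\le\varepsilon_1$ and vanishes when this maximum is at least $2\varepsilon_1$. By Theorem~\ref{thm:poly}(ii) with $\ba=\bg(\tau)$, the inner integral in \eqref{eq:invariance} is at least $e^{-P/N}$ for every $\tau$. By Lemma~\ref{lem:hardytail} and \eqref{eq:imply}, the lower density in the theorem is at least
\[
e^{-P/N}-Ne^{-2P}\ge\exp\bigl(-2(N_0n)^{\alpha-1}\bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:necessary}
Suppose that the first condition in \eqref{eq:growth} holds and that the second fails for $v=\gamma_j\mp\gamma_k$. Then $\tau v'(\tau)$ is bounded, so there is $M$ such that $|v(\tau)-v_0|\le M$ on $[T,2T]$ for large $T$. Here we take $v_0=0$ if $v$ is bounded, and $v_0=v(T)$ otherwise. Let $K=\{3/4+it:|t|\le M\}$, $f_j=1$ and $f_k=2$, and let $\varepsilon$ and $\varepsilon_1$ be small.

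For each $N$, Kronecker's theorem gives arbitrarily large $T$ for which all $p^{iv_0}$, $p\le Q$, are as close to $1$ as we wish. For such $T$ and all $\tau\in[T,2T]$, the number $\Real S_Q(3/4+i\gamma_j(\tau))$ is close to $\Real S_Q(s+i\gamma_k(\tau))$ for some $s\in K$. Thus \eqref{eq:approx} forces $\gamma_j(\tau)\in\mathcal Y$ or $\gamma_k(\tau)\in\mathcal Y$. By Lemma~\ref{lem:hardytail}, the lower density is at most $2e^{-2P}$ for every large $N$, and hence is zero.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

We first turn a nearly extremal subharmonic function into a measure.

\begin{lemma}\label{lem:measure}
Let $K$ be as in Theorem~\ref{thm:sharp}, and let $c_0>\theta(K)$ and $x_1>0$ be fixed. For all large $X$ there is a measure $\mu$ on $K$, with $\|\mu\|\ll1$ uniformly in $X$, such that $F_\mu(0)=1$ and
\[
|F_\mu(xX)|\le\exp\bigl(X(c_0-\omega(x))\bigr)\qquad(0\le x\le x_1).
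\]
If $K$ is symmetric about the real axis, we may also require $F_\mu\ge0$ on $\R$.
\end{lemma}

\begin{proof}
If $K$ is a point, take the unit mass. Otherwise let $s_0$ be an interior point of $K$. Take a nearly extremal element of $\mathcal U(K)$, and form its convex combination with $-\Real(s_0z)$, giving the latter a small weight. We obtain $u\in\mathcal U(K)$ and $b>0$ such that
\[
u(z)\le h_K(z)-2b|z|\quad(z\in\C),\qquad u(x)+\omega(x)\le c_0-2b\quad(x\ge0).
\]
Put $\varphi(z)=Xu(z/X)$, so that $\varphi(0)=0$. There is an entire function $G$ with $G(0)=1$ and
\begin{equation}\label{eq:OT}
\iint_\C|G|^2e^{-\varphi}(1+|z|^2)^{-3}\ll1,
\end{equation}
where the constant is absolute. Indeed, the Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic $g$ on the unit disc with $g(0)=1$ and $\iint|g|^2e^{-\varphi}\ll e^{-\varphi(0)}$. Let $\chi$ be a smooth function with compact support in the disc, equal to $1$ near $0$. H\"ormander's theorem \cite[Theorem~4.4.2]{Hor2}, with the weight $\varphi+2\log|z|$, gives a solution of $\bar\partial v=g\bar\partial\chi$ with $\iint_\C|v|^2e^{-\varphi}|z|^{-2}(1+|z|^2)^{-2}\ll1$. This forces $v(0)=0$, and we take $G=\chi g-v$.

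Let $F(z)=G(z)\overline{G(\bar z)}$ if $K$ is symmetric, and $F=G^2$ otherwise. By \eqref{eq:OT} and the sub-mean-value inequality,
\[
|G(z)|^2\ll(1+|z|)^6\exp\max_{|w-z|\le1}\varphi(w).
\]
Since $u$ is upper semicontinuous, this gives the required bound for $|F(xX)|$ when $X$ is large. It also gives $F(z)\ll\exp(h_K(z)-b|z|)$ on $\C$, uniformly in $X$. Hence the Borel transform $B(s)$ of $F(-z)$ is holomorphic on and outside $\partial K$. It is $O(1)$ on $\partial K$, as one sees by writing $B(s)$ as a Laplace integral along a ray on which $\Real(sz)=h_K(-z)$. P\'olya's formula \cite[\S5.3]{Boas}
\[
F(z)=\frac1{2\pi i}\int_{\partial K}B(s)e^{-sz}\,ds
\]
now provides the measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\theta(K)<c_0<c_1$ with $1/c_1-1>\kappa(K)-\eta$, and put $Y=n^{1/c_1}$ and $\xi=1-c_0/c_1$. Fix any $\alpha>\kappa(K)+1$, and define $Q=n^A$ and $\mathcal Y$ as in Lemma~\ref{lem:tail}, with $N=n$ and $\varepsilon_1=1/2$. Apply Lemma~\ref{lem:measure} with $X=\log Y$ and $x_1=Ac_1$. Then
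\begin{equation}\label{eq:Fp}
F_p:=|F_\mu(\log p)|\le\frac{n^{1-\xi}}{\min(p,\sqrt{Yp})}\qquad(p\le Q).
\end{equation}
By Kronecker's theorem there is a real $a$ with $\sum_{p\le Q}|p^{-ia}F_\mu(\log p)-F_p|\le1$. In the symmetric case we take $a=0$.

Let $f=e^{-M}$ and $\varepsilon=f/2$, where $M$ is a large constant. Suppose that $t=a+j\tau\notin\mathcal Y$ and $\|\zeta(s+it)-f\|_K<\varepsilon$. Since $K$ is connected, there is an integer $\nu$ with $\|S_Q(s+it)+M-2\pi i\nu\|_K\le2$. Integrate against $\mu$ and take real parts, using $\mu(K)=1$ and $\|\mu\|\ll1$. The proper prime powers contribute $O(1)$, so
\begin{equation}\label{eq:negative}
\sum_{p\le Q}F_p\cos(j\tau\log p)\le-M+O(1)\le-1,
\end{equation}
if $M$ is large enough, independently of $n$. By Lemma~\ref{lem:hardytail}, the $\tau$ with $a+j\tau\in\mathcal Y$ for some $j\le n$ have upper density at most $n\exp(-2n^\alpha)$, which is negligible. It remains to bound the density of the $\tau$ that satisfy \eqref{eq:negative} for all $j\le n$.

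We use the positivity of Fej\'er's kernel, as is customary in the theory of power sums. The function
\[
\Phi(\vartheta)=2\sum_{j=1}^n\Bigl(1-\frac j{n+1}\Bigr)\cos j\vartheta
\]
satisfies $\Phi\ge-1$, has mean zero and mean square at most $2n$, and its coefficients sum to $n$. Thus \eqref{eq:negative} gives $\sum_{p\le Q}F_p\Phi(\tau\log p)\le-n$. By \eqref{eq:Fp}, the primes $p\le Y$ contribute at least $-n/2$. Hence
\begin{equation}\label{eq:deviation}
\sum_{Y<p\le Q}F_p\Phi(\tau\log p)\le-n/2.
\end{equation}
Put $\lambda=Y/n^2$. For $Y<p\le Q$ we have $-\lambda F_p\Phi\le1$. The Kronecker--Weyl theorem, the inequality $e^x\le1+x+x^2$ for $x\le1$, and \eqref{eq:Fp} give
\[
\mathbf M\exp\Bigl(-\lambda\sum_{Y<p\le Q}F_p\Phi(\tau\log p)\Bigr)
\le\exp\Bigl(2n\lambda^2\sum_{Y<p\le Q}F_p^2\Bigr)=\exp\bigl(o(Y/n)\bigr).
\]
So for large $n$, the $\tau$ satisfying \eqref{eq:deviation} have upper density at most $\exp(-Y/(3n))$. Since $Y/n=n^{1/c_1-1}$ and $1/c_1-1>\kappa(K)-\eta$, the theorem follows.
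\end{proof}

\end{document}
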